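\documentclass[10pt]{amsart}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\sP}{\#\mathrm{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\wdt}{width}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Bk}{Book}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title[Truncated Shapes and Solid Tableaux]
{Truncated Shapes, Solid Tableaux and the Hardness of Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The number of perfect matchings of a bipartite graph is recovered,
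through congruences modulo primes, from numbers of standard Young
tableaux of non-classical shapes. It follows that: (1) counting the
standard tableaux of a truncated rectangle, or of a truncated shifted
shape, is $\sP$-complete; (2) for truncated shifted staircases there
is no polynomial time algorithm unless $\mathrm{NP}=\mathrm{RP}$;
(3) counting the standard tableaux of a three-dimensional Young
diagram is $\sP$-complete, as conjectured by Pak.
\end{abstract}

\maketitle

\section{Introduction}

Adin and Roichman~\cite{AR} proved that the geodesics between a star
and its reverse, in the flip graph of colored triangle-free
triangulations, are counted up to a factor of two by the standard
tableaux of a shifted staircase with its north-east corner removed.
This started the enumeration of tableaux of {\em truncated shapes}.
Product formulas for several families of truncated rectangles and
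truncated shifted staircases were obtained by Panova~\cite{Panova} and
by Adin, King and Roichman~\cite{AKR}, and shifted strips were studied
by Sun~\cite{Sun}. Panova observed that large prime factors speak
against product formulas for most other truncated shapes. She raised
the possibility of closed formulas of another kind, such as
determinants~\cite[Section 1]{Panova}.

\medskip

We show that, under the usual assumptions of complexity theory, there
is no general formula of this kind. Counting standard tableaux is
$\sP$-complete for truncated rectangles (Theorem~\ref{t.rect}) and for
truncated shifted shapes. For truncated shifted staircases it is at
least as hard as computing the permanent modulo $3$
(Theorem~\ref{t.shifted}). Note that a truncated rectangle is just a
Young diagram with its rows listed in the opposite order. The same
method proves a conjecture of Pak~\cite[Section 13.5]{Pak}: counting
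the standard tableaux of a three-dimensional Young diagram is
$\sP$-complete (Theorem~\ref{t.solid}). Thus the hook length formula
has no efficient analogue in dimension three, unless
$\mathrm{FP}=\sP$.

\medskip

The closest earlier results concern linear extensions of posets.
Brightwell and Winkler~\cite{BW} proved that counting them is
$\sP$-complete. Dittmer and Pak~\cite{DP} extended this to posets of
height two and, by a computer-assisted construction, to posets of
dimension two; see~\cite{ASS} for further classes. Truncated
rectangles are planar distributive lattices, a very special class of
posets of dimension two, so our result strengthens the latter theorem
(Corollary~\ref{c.lattice}).

\bigskip

As in~\cite{BW, DP}, we work modulo primes and use the Chinese
remainder theorem. However, a shape leaves no room for gadgets in its
interior, and the input has to be encoded in its boundary. In
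Section~\ref{s.particles} the number of tableaux is written as an
alternating sum whose denominators are products of partial sums.
Modulo a suitable prime $p$, a term survives only if its partial sums
pass through every multiple of $p$ in their range. The surviving terms
solve an additive matching problem, which is analyzed in
Section~\ref{s.matchings}.

\section{Truncated Shapes and Solid Shapes}

\subsection{Basic Concepts}\ \\

A {\em diagram} is a finite set $\Lambda$ of {\em cells} in $\bbz^2$
or $\bbz^3$. A {\em standard tableau} of shape $\Lambda$ is a
bijection $T:\Lambda\to\{1,\dots,|\Lambda|\}$ such that $T(x)<T(y)$
whenever $y-x$ is a standard basis vector. The number of these
tableaux is denoted $f(\Lambda)$. In the plane, $(i,j)$ is the cell in
row $i$ and column $j$.

\begin{defn}
For $1\le b_1\le\cdots\le b_r$, the diagram
\[
\Rec(b):=\{(i,j):\ 1\le i\le r,\ 1\le j\le b_i\}
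\]
is a {\em truncated rectangle}. For positive integers
$c_1,\dots,c_n$ let
\[
\Sh(c):=\{(i,j):\ 1\le i\le n,\ i\le j<i+c_i\}.
\]
If $c_i=\lambda_i-\mu_i$ for a strict partition $\lambda$ and a
partition $\mu$, then $\Sh(c)$ is a {\em truncated shifted shape}. It
is a {\em truncated shifted staircase} if $\lambda=(n,n-1,\dots,1)$.
\end{defn}

\begin{example}\rm
Here are standard tableaux of shapes $\Rec(2,3,3,4)$ and
$\Sh(3,3,2,1)$. The second shape is the one attached in~\cite{AR} to
the hexagon.
\[
\begin{array}{cccc}
1&2& & \\
3&5&6& \\
4&7&10& \\
8&9&11&12
\end{array}
\qquad\qquad
\begin{array}{cccc}
1&2&4& \\
 &3&5&7\\
 & &6&8\\
 & & &9
\end{array}
\]
\end{example}

\begin{defn}
A {\em solid Young diagram} is a finite order ideal of $\bbz_{>0}^3$.
For partitions $\lambda$ and $\mu$, each with exactly $r$ parts, let
\[
\Bk(\lambda,\mu):=\bigcup_{i=1}^r
\big(\{(i,j,1):\ 1\le j\le\lambda_i\}\cup\{(i,1,k):\ 1\le k\le\mu_i\}\big).
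\]
\end{defn}

This solid Young diagram consists of two ordinary Young diagrams, its
{\em pages}, glued along their first columns.

\subsection{Counting Problems}\ \\

A diagram is always given by the list of its cells, that is, in unary.
The function $f$ is then clearly in $\sP$. All reductions are
polynomial time Turing reductions. Denote by $\per(G)$ the number of
perfect matchings of a bipartite graph $G$.

\begin{theorem}\label{t.valiant}\cite{Valiant, VV}
Computing $\per(G)$ is $\sP$-complete. If $\per(G) \bmod 3$ can be
computed in polynomial time, then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

The existence of a perfect matching can be tested in polynomial time,
so we assume throughout that $\per(G)>0$.

The following fact is a consequence of the Chinese remainder theorem
and the prime number theorem for arithmetic progressions.

\begin{observation}\label{o.crt}
An integer of absolute value at most $2^B$ can be recovered from its
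residues modulo the first $B+2$ primes $p\equiv 5\pmod 6$ which exceed
a given bound $X$. These primes, and the time needed, are bounded by a
polynomial in $B+X$.
\end{observation}

\section{Tableaux and Moving Particles}\label{s.particles}

In this Section tableaux are encoded by words in linear operators. The
operators are the classical charged and neutral free fermions
(see~\cite{JM}), and the encoding is a form of the method of
non-intersecting paths~\cite{GV, Stembridge}. The effect of truncation
is that particles have to be removed in a prescribed order.

\subsection{A Commutation Formula}\ \\

For a sequence $\alpha=(\alpha_1,\dots,\alpha_r)$ of positive integers
let $N_i:=\alpha_1+\cdots+\alpha_i$, $|\alpha|:=N_r$ and
\begin{equation}\label{e.h}
h(\alpha):=\prod_{i=1}^r\binom{N_i-1}{\alpha_i-1}
=\frac{|\alpha|!}{N_1\cdots N_r}\cdot\prod_{i=1}^r\frac1{(\alpha_i-1)!}.
\end{equation}
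This is the number of ways to split $\{1,\dots,|\alpha|\}$ into sets
$B_1,\dots,B_r$ with $|B_i|=\alpha_i$ and
$\max B_1<\cdots<\max B_r$, as one sees by choosing $B_r$ first.

\begin{observation}\label{o.carry}
Let $p$ be a prime and $|\alpha|=mp$ with $m<p$. Then the integer
$|\alpha|!/(N_1\cdots N_r)$ is divisible by $p$, unless each of
$p,2p,\dots,mp$ appears among $N_1,\dots,N_r$.
\end{observation}

Let $A,\Phi_1,\dots,\Phi_r$ be endomorphisms of an abelian group.
Define
\[
\Phi_i^{(0)}:=\Phi_i,\qquad
\Phi_i^{(j+1)}:=\Phi_i^{(j)}A-A\Phi_i^{(j)},
\]
and, for $N\ge r$,
\[
E_N:=\sum_{n_0+\cdots+n_r=N-r}
A^{n_r}\Phi_rA^{n_{r-1}}\cdots A^{n_1}\Phi_1A^{n_0}.
\]

\begin{lemma}\label{l.comm}
\[
E_N=\sum_{|\alpha|\le N}\binom N{|\alpha|}\,h(\alpha)\,
A^{N-|\alpha|}\,\Phi_r^{(\alpha_r-1)}\cdots\Phi_1^{(\alpha_1-1)}.
\]
\end{lemma}

\begin{proof}
Number the positions in each word of $E_N$ by $1,\dots,N$, from right
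to left. Move the letters $A$ to the left end, starting with the
leftmost one, by the rule
$\Phi_i^{(j)}A=A\Phi_i^{(j)}+\Phi_i^{(j+1)}$. In each resulting term,
every letter $A$ has either reached the left end or been absorbed by
some $\Phi_i$ on its left. Let $B_i$ consist of the position of
$\Phi_i$ and the positions of the letters which it has absorbed. The
terms obtained from all the words correspond bijectively to the
sequences $B_1,\dots,B_r$ of disjoint nonempty subsets of
$\{1,\dots,N\}$ with increasing maxima. Exactly
$\binom N{|\alpha|}h(\alpha)$ of these sequences have sizes $\alpha$.
\end{proof}

\subsection{Truncated Rectangles and Books}\ \\

Place finitely many particles on distinct sites of $\bbz$. A
{\em move} takes one particle to the next site on its right, provided
that this site is vacant. Consider a diagram
\[
\Lambda=\{(i,j):\ 1\le i\le r,\ \ell_i<j\le b_i\},
\]
where $b_1>\ell_1\ge\cdots\ge\ell_r$ and $b_{i+1}-b_i\in\{0,1\}$ for
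all $i$. A {\em history} for $\Lambda$ is a sequence of moves and
removals of particles, which starts with particles at the sites
$\ell_i+1-i$ $(1\le i\le r)$, ends with no particles, and has its
$i$-th removal at the site $b_i-i$.

\begin{lemma}\label{l.history}
In a history, every removed particle is the rightmost one present.
Histories are in bijection with standard tableaux of shape $\Lambda$,
in such a way that the $i$-th removal occurs at step $T(i,b_i)$.
\end{lemma}

\begin{proof}
The sites $b_i-i$ weakly decrease. Hence a particle lying to the right
of a removed one could never be removed later. This proves the first
claim.

Number the particles from right to left. Particle $i$ leaves, in turn,
the sites $j-i$ for $\ell_i<j\le b_i$, the last of them by removal.
Let $T(i,j)$ be the step at which it leaves the site $j-i$. The rows
of $T$ increase. A filling with increasing rows comes from a history
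if and only if all moves are to vacant sites and the removals occur in
the right order.

For $j<b_{i+1}$, particle $i+1$ enters the site $j-i$ at step
$T(i+1,j)$. So the first condition says that $T(i,j)<T(i+1,j)$
whenever both cells exist and $j<b_{i+1}$. The second condition says
that $T(i,b_i)<T(i+1,b_{i+1})$. If $b_{i+1}=b_i$, this is the one
remaining column inequality between these rows. If $b_{i+1}=b_i+1$,
no column inequality remains, and the second condition follows from
$T(i,b_i)<T(i+1,b_i)<T(i+1,b_{i+1})$.
\end{proof}

Let $\EEE$ be the exterior algebra over $\bbz$ with generators $\xi_k$
$(k\in\bbz)$. Identify a configuration of particles at sites
$k_1>\cdots>k_r$ with $\xi_{k_1}\wedge\cdots\wedge\xi_{k_r}$. Let
$\partial$ be the derivation with $\partial\xi_k=\xi_{k+1}$. It sends
a configuration to the sum of all those obtained from it by one move.
Let $\iota_k$ be the antiderivation with
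$\iota_k\xi_l=\delta_{kl}$. It removes a particle from site $k$, with
sign $+$ if this particle is the rightmost one. Evaluation on the
generators gives
\begin{equation}\label{e.iota}
\iota_k\partial-\partial\iota_k=\iota_{k-1}.
\end{equation}

\begin{proposition}\label{p.rect}
If $b_{i+1}-b_i\in\{0,1\}$ for all $i$, and $b_r\ge r$, then
\[
f(\Rec(b))=\sum_{\sigma\in S_r}\sgn(\sigma)\,
h\big(b_1-1+\sigma(1),\dots,b_r-r+\sigma(r)\big).
\]
\end{proposition}

\begin{proof}
Let $N$ be the number of cells, $A:=\partial$,
$\Phi_i:=\iota_{b_i-i}$ and
$\omega:=\xi_0\wedge\xi_{-1}\wedge\cdots\wedge\xi_{1-r}$. By
Lemma~\ref{l.history}, $f(\Rec(b))=E_N\omega$. By~\eqref{e.iota},
$\Phi_i^{(\alpha_i-1)}=\iota_{b_i-i-\alpha_i+1}$. The product of these
operators in Lemma~\ref{l.comm} annihilates $\omega$, unless
$b_i-i-\alpha_i+1=1-\sigma(i)$ for all $i$ and some $\sigma\in S_r$.
In that case $|\alpha|=N$, and the product sends $\omega$ to
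$\sgn(\sigma)$.
\end{proof}

\begin{proposition}\label{p.book}
Let $\lambda$ and $\mu$ have $r$ parts each, all of size at least $r$.
Put $x_i:=\lambda_{r+1-i}+i-1$ and $y_i:=\mu_{r+1-i}+i-1$. Then
\[
f(\Bk(\lambda,\mu))=\sum_{\sigma,\tau\in S_r}\sgn(\sigma\tau)\,
h(\alpha)\prod_{i=1}^r\binom{\alpha_i-1}{x_{\sigma(i)}-i},
\]
where $\alpha_i:=x_{\sigma(i)}+y_{\tau(i)}-2i+1$.
\end{proposition}

\begin{proof}
Reverse the order of the entries and rotate each page by $180^\circ$.
The first page becomes a diagram as in Lemma~\ref{l.history}, with
$b_i=0$ and $\ell_i=-\lambda_{r+1-i}$. Its particles start at the
sites $-x_i$, and its $i$-th removal is at the site $-i$. The same
holds for the second page, with $y_i$ in place of $x_i$. The two pages
share exactly the last cell of each row. Hence a standard tableau of
the book is an interleaving of two histories in which, for each $i$,
the two $i$-th removals form a single step.

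On $\EEE\otimes\EEE$ take $A:=\partial\otimes1+1\otimes\partial$ and
$\Phi_i:=\iota_{-i}\otimes\iota_{-i}$, and let $N$ be the number of
cells. The number of tableaux is obtained by applying $E_N$ to the
tensor product of the two initial configurations. By~\eqref{e.iota},
\[
\Phi_i^{(j)}=\sum_{k+l=j}\binom jk\,\iota_{-i-k}\otimes\iota_{-i-l}.
\]
The nonzero terms in Lemma~\ref{l.comm} are therefore those in which
the $i$-th factor has $k=x_{\sigma(i)}-i$ and $l=y_{\tau(i)}-i$, for
some $\sigma,\tau\in S_r$. They all have $|\alpha|=N$, and they give
the stated sum.
\end{proof}

\subsection{A Congruence for Shifted Shapes}\ \\

The next result compares a shifted shape with a rectangle from which
the same corner has been removed.

\begin{proposition}\label{p.transfer}
Let $c_1\ge\cdots\ge c_r>r$, with $c_i-c_{i+1}\in\{0,1\}$ for all $i$.
Put $b_i:=c_i+i$ and $N:=b_1+\cdots+b_r$. If $p\ge2r$ is a prime
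dividing $N$, then
\[
f(\Sh(c_1,\dots,c_r,r,r-1,\dots,1))\equiv
(-1)^{r(r+1)/2}\,2^r\,f(\Rec(b))\pmod p.
\]
\end{proposition}

\begin{proof}
Both shapes have $N$ cells. Work in the subalgebra of $\EEE$ generated
by $\xi_1,\xi_2,\dots$. For homogeneous $\omega$ and $k\ge1$ define
\begin{gather*}
A\omega:=\partial\omega+\omega\wedge\xi_1,\\
\varphi_k\omega:=\iota_k\omega,\qquad
\varphi_0\omega:=(-1)^{\deg\omega}\omega,\qquad
\varphi_{-k}\omega:=2(-1)^k\,\xi_k\wedge\omega.
\end{gather*}
Then
\begin{equation}\label{e.phi}
\varphi_kA-A\varphi_k=\varphi_{k-1}\qquad(\forall k\in\bbz).
\end{equation}
Indeed, if $k\notin\{0,1\}$ then $\varphi_k$ commutes with right
multiplication by $\xi_1$, and its commutator with $\partial$ is
$\varphi_{k-1}$. The operators $\varphi_1$ and $\varphi_0$ commute
with $\partial$ on this subalgebra. Their commutators with right
multiplication by $\xi_1$ send $\omega$ to $(-1)^{\deg\omega}\omega$
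and to $-2\xi_1\wedge\omega$, respectively.

\smallskip

Let $\langle\omega\rangle$ be the coefficient of
$\xi_r\wedge\cdots\wedge\xi_1$ in $\omega$, and put
$\Phi_i:=\varphi_{c_i-1}$. The operator $A$ either performs a move or
creates a particle at site $1$, if that site is vacant. Consider the
sequences of steps which lead from the empty configuration to
$\{1,\dots,r\}$, with removals at $c_1-1,\dots,c_r-1$ in this order.
Since $c_1-1\ge\cdots\ge c_r-1\ge r$, each removed particle is the
rightmost one. So these sequences are counted by
$\langle E_N1\rangle$.

In such a sequence $2r$ particles are created. Record the steps of the
$i$-th of them in row $i$ of the shifted shape. Particle $i+1$ may
enter site $k$ only after particle $i$ has left it. This says that the
$k$-th entry of row $i+1$ exceeds the $(k+1)$-st entry of row $i$,
which lies directly above it. The last cells of the first $r$ rows
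record removals, and are treated exactly as in Lemma~\ref{l.history}.
Thus $\langle E_N1\rangle$ is the number of standard tableaux of the
shifted shape. By Lemma~\ref{l.comm} and~\eqref{e.phi} it equals
\begin{equation}\label{e.shifted}
\sum_{|\alpha|\le N}\binom N{|\alpha|}h(\alpha)\,
\big\langle A^{N-|\alpha|}\varphi_{c_r-\alpha_r}\cdots
\varphi_{c_1-\alpha_1}1\big\rangle.
\end{equation}

\smallskip

We claim that $\langle A^p\omega\rangle\equiv0\pmod p$ for every
$\omega$. Note that $\langle\omega\rangle$ is the constant term of
$\varphi_1\cdots\varphi_r\omega$. By~\eqref{e.phi},
$\varphi_kA^p=\sum_j\binom pjA^{p-j}\varphi_{k-j}
\equiv A^p\varphi_k+\varphi_{k-p}$. Hence
\[
\varphi_1\cdots\varphi_rA^p\equiv A^p\varphi_1\cdots\varphi_r+
\sum_{k=1}^r\varphi_1\cdots\varphi_{k-1}\,\varphi_{k-p}\,
\varphi_{k+1}\cdots\varphi_r\pmod p.
\]
Elements of the image of $A$ have no constant term. In the $k$-th
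summand, $\varphi_{k-p}$ creates a particle at the site $p-k\ge k$,
and $\varphi_1,\dots,\varphi_{k-1}$ cannot remove it. The claim
follows.

\smallskip

Since $p$ divides $N$, it divides $\binom N{|\alpha|}$ unless it
divides $N-|\alpha|$. By the claim, only the terms
of~\eqref{e.shifted} with $|\alpha|=N$ survive modulo $p$. In a nonzero
term of this kind, $r$ operators produce $r$ particles, so each of
them creates one. Thus $\alpha_i=c_i+\sigma(i)$ for some
$\sigma\in S_r$, and the bracket equals
$2^r(-1)^{1+\cdots+r}\sgn(\sigma)$. Proposition~\ref{p.rect} completes
the proof.
\end{proof}

\begin{example}\rm
For $c=(4,4)$ and $p=11$ one has $f(\Sh(4,4,2,1))=41$ and
$f(\Rec(5,6))=42$. Indeed, $41\equiv-4\cdot42\pmod{11}$.
\end{example}

\section{Numerical Matchings}\label{s.matchings}

\subsection{Matchings of Constant Sign}\ \\

\begin{defn}
Let $u_1<\cdots<u_q$ and $v_1<\cdots<v_q$ be integers. A {\em numerical
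matching} of $u$ and $v$ is a pair $(\sigma,\tau)\in S_q\times S_q$
such that
\[
u_{\sigma(i)}+v_{\tau(i)}=i\qquad(1\le i\le q).
\]
Its {\em sign} is $\sgn(\sigma\tau)$.
\end{defn}

Decision problems of this type are classical strongly NP-complete
problems~\cite{GJ}, also when the numbers are distinct~\cite{HWW}. We
need a reduction which controls both the number of solutions and their
signs.

\begin{proposition}\label{p.gadget}
Given a bipartite graph $G$ with $\per(G)>0$, one can construct in
polynomial time sequences $u$ and $v$, with polynomially bounded
length and entries, which have exactly $\per(G)$ numerical matchings,
all of the same sign.
\end{proposition}

\begin{proof}
Call a square matrix {\em additive} if its rows and columns carry
labels such that each entry is the sum of its row label and its column
label. A {\em transversal} is a choice of one position in each row and
column, and has the sign of the corresponding permutation. Numerical
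matchings are the transversals of the additive matrix $(u_j+v_k)$
whose entries are $1,\dots,q$. Reordering rows or columns multiplies
all signs by a common factor, so their order may be ignored.

\smallskip

We first construct additive blocks whose entries are linear forms. Let
$G=(V,E)$, and let $\epsilon_w=\pm1$ according to the side of the
vertex $w$. Take an indeterminate $\eta$. For each vertex $w$ take
indeterminates $z_w$ and $s_{we},t_{we}$, where $e$ runs over the
edges at $w$; these are said to {\em belong} to $w$. Put
\[
g_{we}:=s_{we}+t_{we}-z_w-\epsilon_w\eta .
\]
The $|V|+6|E|$ distinct forms $z_w,s_{we},t_{we},g_{we}$ are called
{\em marked}. A transversal is marked if all its entries are.

The block of a vertex $w$ has rows and columns indexed by $0$ and by
the edges at $w$. Row $0$ has label $0$, and row $e$ has label
$t_{we}-z_w-\epsilon_w\eta$. Column $0$ has label
$z_w+\epsilon_w\eta$, and column $e$ has label $s_{we}$. The marked
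entries are $s_{we}$, $t_{we}$ and $g_{we}$, in positions $(0,e)$,
$(e,0)$ and $(e,e)$. So there is one marked transversal for each edge
$e$ at $w$. It is odd, and its entries are $s_{we}$, $t_{we}$ and all
$g_{we'}$ with $e'\ne e$.

The block of an edge $e=\{w,w'\}$ is
\[
M=\begin{pmatrix}
s_{we}&z_w&*&*\\
*&s_{w'e}&z_{w'}&*\\
*&*&t_{we}&g_{we}\\
g_{w'e}&*&*&t_{w'e}
\end{pmatrix}.
\]
The eight displayed positions form a single cycle through the rows and
columns. They split into the {\em diagonal} transversal and the
{\em cyclic} one, and these have equal sums because
$\epsilon_w+\epsilon_{w'}=0$. Hence $M$ has a unique additive
completion. With indices modulo $4$, the missing entries are
\begin{align*}
M_{k+1,k}&=M_{k+1,k+1}+(M_{k,k}-M_{k,k+1}),\\
M_{k,k+2}&=M_{k,k+1}+(M_{k+1,k+2}-M_{k+1,k+1}).
\end{align*}
Each of them involves indeterminates belonging to both $w$ and $w'$,
and so is not marked. Thus the only marked transversals of $M$ are the
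diagonal one, which is even, and the cyclic one, which is odd.

\smallskip

Choose a marked transversal in every block, so that each marked form
is used exactly once. The forms $z_w$ show that the edges with a
cyclic transversal constitute a perfect matching of $G$. Conversely,
fix a perfect matching, and let $e$ be its edge at $w$. The marked
forms of $w$ not used by the edge blocks are $s_{we}$, $t_{we}$ and
$g_{we'}$ $(e'\ne e)$, and exactly one transversal of the block of $w$
supplies them. Hence there are $\per(G)$ choices. In each of them the
product of the signs is $(-1)^{|V|+|V|/2}$.

\smallskip

Now substitute integers for the indeterminates, so that distinct forms
among the entries get distinct values. If there are $K$ pairs of
entries, this can be done one indeterminate at a time with values in
$\{0,\dots,K\}$, since each nonzero difference excludes at most one
value of its last indeterminate. Add a constant to all row labels to
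make all entries positive, and let $q$ be the largest entry. For each
integer in $\{1,\dots,q\}$ which is not the value of a marked entry,
add a $1\times1$ block with this entry. The vertex and edge blocks have
total order $(|V|+2|E|)+4|E|$, which is the number of marked forms. So
all the blocks together have order $q$.

Finally, let $H$ exceed $q$ plus twice the largest absolute value of a
label. Add $kH$ to the row labels of the $k$-th block, and subtract
$kH$ from its column labels. Let $u$ and $v$ list all row labels and
all column labels. Two row labels from different blocks are distinct
by the choice of $H$. Two from the same block are distinct because
every row has a marked entry which appears only once in that block.
The same applies to columns. Entries of $(u_j+v_k)$ outside the blocks
do not lie in $\{1,\dots,q\}$. Therefore a transversal with entries
$1,\dots,q$ stays inside the blocks and uses every $1\times1$ block,
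and the rest of it is one of the choices counted above.
\end{proof}

From now on $u$, $v$ and $q$ are those of Proposition~\ref{p.gadget}.
Since a numerical matching exists,
\begin{equation}\label{e.sum}
\sum_{i=1}^q(u_i+v_i-i)=0.
\end{equation}

\subsection{A Polynomial}\label{s.poly}\ \\

For $d\in\bbz^m$ define
\[
W(d):=\sum\sgn(\pi\tau),
\]
where the sum is over all $\pi,\tau\in S_m$ with
$\pi(k)-\tau(k)=d_k$ for every $k$. This number does not depend on the
order of the entries of $d$.

Let $a=(a_1,\dots,a_n)$ be a sequence of nonzero integers. Call
$\theta\in S_n$ {\em balanced} if $\sum_{k\in C}a_k=0$ for every cycle
$C$ of $\theta$. In this case let $\wdt(C)$ be the difference between
the largest and the smallest partial sum of the $a_k$ along $C$. Put
\[
P_a(X):=\sum_{\theta\text{ balanced}}\sgn(\theta)
\prod_{C\text{ a cycle of }\theta}\big(X-\wdt(C)\big)\ \in\bbz[X].
\]

The following lemma is in the spirit of Kac's combinatorial approach
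to Toeplitz determinants~\cite{Kac}.

\begin{lemma}\label{l.poly}
Let $m\ge\sum_k|a_k|$, and let $d\in\bbz^m$ consist of $a_1,\dots,a_n$
and $m-n$ zeros. Then $W(d)=(m-n)!\,P_a(m)$.
\end{lemma}

\begin{proof}
We may assume that $d_k=a_k$ for $k\le n$. In each term of $W(d)$ the
permutation $\theta:=\tau^{-1}\pi$ fixes all $k>n$, and there is no
further condition on the values $\tau(k)$ for $k>n$. Hence
\[
W(d)=(m-n)!\sum_\tau\sum_{\theta\in S_n}\sgn(\theta)
\prod_{k=1}^n\delta_{\tau(\theta(k)),\,\tau(k)+a_k},
\]
where $\tau$ now runs over the injections
$\{1,\dots,n\}\to\{1,\dots,m\}$. The inner sum is a determinant, which
has two equal columns if $\tau$ is not injective. So we may let $\tau$
run over all maps. For fixed $\theta$, the conditions on $\tau$
separate over the cycles $C$ of $\theta$. They have no solution on $C$
unless $\sum_{k\in C}a_k=0$, and then they have $m-\wdt(C)$ solutions.
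\end{proof}

Let $L$ be the least integer larger than $3q$ and than all $3|u_i|$
and $3|v_i|$. Let $D$ be the least integer with $D\ge5L$ and
$D\equiv1\pmod3$. From now on, $a$ consists of the $3q$ numbers
\begin{equation}\label{e.items}
L+u_i,\qquad 3L+v_i,\qquad -4L-i\qquad(1\le i\le q),
\end{equation}
together with the $2D$ numbers $\pm1,\dots,\pm D$. By~\eqref{e.sum},
its sum is zero. Put
\[
P:=P_a,\qquad n:=2D+3q,\qquad J:=D+q,\qquad m_0:=\sum_k|a_k|.
\]
The numbers $n$, $J$ and $m_0$ are bounded by a polynomial in the size
of $G$.

\begin{lemma}\label{l.leading}
The polynomial $P$ has degree $J$ and leading coefficient
$(-1)^D16^q\per(G)$.
\end{lemma}

\begin{proof}
The numbers~\eqref{e.items} have distinct absolute values, all in
$\{1,\dots,D\}$. So, for each $1\le j\le D$, at least one of $j$ and
$-j$ occurs only once in $a$. A balanced permutation therefore has
$s\le D$ cycles of length two. It has no fixed points, so it has at
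most $s+(n-2s)/3\le J$ cycles. Equality holds exactly when there is one
$2$-cycle for each absolute value and all other cycles have length
three.

Each of the values~\eqref{e.items} occurs twice in $a$. Hence the
$2$-cycles can be chosen in $2^{3q}$ ways, and each choice leaves one
copy of every number in~\eqref{e.items}. By the choice of $L$, three of
these numbers have sum zero if and only if they are $L+u_j$, $3L+v_k$
and $-4L-i$ with $u_j+v_k=i$. By Proposition~\ref{p.gadget} there are
$\per(G)$ partitions into such triples. Each triple has two cyclic
orders, and all the resulting permutations have sign $(-1)^D$.
\end{proof}

\section{Panova's Question and Pak's Conjecture}

We can now state the main results.

\begin{theorem}\label{t.rect}
Computing the number of standard tableaux of a truncated rectangle
$\Rec(b)$ is $\sP$-complete. This holds even if
$b_{i+1}-b_i\in\{0,1\}$ for all $i$.
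\end{theorem}

If these differences are all $0$ then the shape is a rectangle, and if
they are all $1$ then it is a rotated shifted shape. Both extreme cases
have hook length formulas.

\begin{theorem}\label{t.shifted}
\begin{itemize}
\item[1.] Computing the number of standard tableaux of a truncated
shifted shape is $\sP$-complete.
\item[2.] Computing $\per(G)\bmod3$ reduces to computing the number of
standard tableaux of a truncated shifted staircase. In particular, the
latter problem has no polynomial time algorithm unless
$\mathrm{NP}=\mathrm{RP}$.
\end{itemize}
\end{theorem}

If $\mathrm{NP}\ne\mathrm{RP}$, it follows that none of these three
families is counted by a product, a determinant or a Pfaffian which
can be written down in time polynomial in the number of cells.

The next theorem confirms the conjecture of Pak.

\begin{theorem}\label{t.solid}
Computing the number of standard tableaux of a solid Young diagram is
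$\sP$-complete. This holds even for the diagrams $\Bk(\lambda,\mu)$.
\end{theorem}

A truncated rectangle is closed under coordinate-wise minimum and
maximum. Its standard tableaux are the linear extensions of the
coordinate-wise order, since one can walk from a cell to any larger
cell by going first down and then to the right. Theorem~\ref{t.rect}
therefore implies

\begin{corollary}\label{c.lattice}
Counting linear extensions is $\sP$-complete for finite sublattices of
$\bbz^2$, and hence for planar distributive lattices.
\end{corollary}

\section{Proof of Theorem~\ref{t.rect}}\label{s.rect}

Let $m\ge m_0$, and let $p\ge6m+2D+3$ be a prime. Arrange
$a_1,\dots,a_n$ and $m-n$ zeros in a sequence $d_1\ge\cdots\ge d_m$.
Since $m>n$, the values of this sequence are exactly the integers from
$-D$ to $D$. Put
\begin{equation}\label{e.shape}
r:=2m,\quad \gamma:=\frac{p-1}2-m,\quad
c_i:=\gamma+d_{\lceil i/2\rceil},\quad b_i:=c_i+i\qquad(1\le i\le r).
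\end{equation}
Then $c_i-c_{i+1}$ and $b_{i+1}-b_i$ lie in $\{0,1\}$, and
$c_r=\gamma-D>r$. As $\sum_kd_k=0$, the number of cells of $\Rec(b)$
is
\[
N=2m\gamma+m(2m+1)=mp.
\]

\begin{proposition}\label{p.cong}
\[
f(\Rec(b))\equiv(-1)^{m(\gamma+1)+\binom m2}\,2^m\,(m-n)!\,P(m)\pmod p.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p.rect}. In the term of $\sigma\in S_{2m}$ we
have $\alpha_i=c_i+\sigma(i)$, so $0<\alpha_i\le\gamma+D+2m<p$.
By~\eqref{e.h} and Observation~\ref{o.carry}, this term vanishes modulo
$p$ unless the partial sums pass through $p,2p,\dots,mp$. At least two
parts are needed to get from one multiple of $p$ to the next, and
there are only $2m$ parts. Hence the surviving terms are those with
\[
\alpha_{2k-1}+\alpha_{2k}=p\qquad(1\le k\le m),
\]
or equivalently with $\sigma(2k-1)+\sigma(2k)=2m+1-2d_k$ for all $k$.

In such a term, writing $j:=\alpha_{2k-1}$, the $k$-th pair contributes
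to $h(\alpha)$ the factor
\[
\binom{(k-1)p+j-1}{j-1}\binom{kp-1}{p-j-1}\equiv
1\cdot(-1)^{p-j-1}=(-1)^j\pmod p.
\]
The numbers $\sigma(2k-1)$ and $\sigma(2k)$ have opposite parities.
Exchanging them changes the sign of this factor and also the sign of
$\sigma$. We may therefore assume that every $\sigma(2k-1)$ is odd,
and multiply the sum by $2^m$. Then
$h(\alpha)\equiv\prod_k(-1)^{\gamma+d_k+1}=(-1)^{m(\gamma+1)}$.

Write $\sigma(2k-1)=2(m+1-\pi(k))-1$ and $\sigma(2k)=2\tau(k)$, with
$\pi,\tau\in S_m$. Then
$\sgn(\sigma)=(-1)^{\binom m2}\sgn(\pi\tau)$, and the condition on the
$k$-th pair becomes $\pi(k)-\tau(k)=d_k$. Thus
\[
f(\Rec(b))\equiv(-1)^{m(\gamma+1)+\binom m2}\,2^m\,W(d)\pmod p,
\]
and Lemma~\ref{l.poly} applies.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t.rect}.}
The factor in front of $P(m)$ in Proposition~\ref{p.cong} is invertible
modulo $p$. So the number of standard tableaux of one truncated
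rectangle with $mp$ cells determines $P(m)\bmod p$. Since
$|P(m)|\le n!\,m^n$, Observation~\ref{o.crt} lets us compute the
integers $P(m_0),\dots,P(m_0+J)$ from polynomially many such numbers,
for shapes of polynomial size. Interpolation gives the leading
coefficient of $P$, and Lemma~\ref{l.leading} gives $\per(G)$. The
result follows from Theorem~\ref{t.valiant}. \qed

\section{Proof of Theorem~\ref{t.shifted}}

\subsection{Shifted Shapes}\ \\

Keep the notation~\eqref{e.shape}, and let
\[
\Lambda_{m,p}:=\Sh(c_1,\dots,c_r,r,r-1,\dots,1).
\]
This is the truncated shifted shape given by
\[
\lambda=(b_r-1,b_r-2,\dots,b_r-r,r,r-1,\dots,1),\qquad
\mu=(b_r-b_1,\dots,b_r-b_r).
\]
It has $mp$ cells, and $p\ge2r$. Propositions~\ref{p.transfer}
and~\ref{p.cong} give

\begin{corollary}\label{c.shifted}
For every $m\ge m_0$ and every prime $p\ge6m+2D+3$, the residue
$P(m)\bmod p$ can be computed from $f(\Lambda_{m,p})$ in time
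polynomial in $p$.
\end{corollary}

Part 1 of the theorem now follows exactly as at the end of
Section~\ref{s.rect}.

\subsection{Shifted Staircases}\ \\

The partition $\lambda$ above is the staircase $(2r,2r-1,\dots,1)$
precisely when $c_r=r+1$, that is, when
\[
p=6m+2D+3.
\]
Thus $m$ and $p$ can no longer be varied independently. We use them to
evaluate $P$ at a single rational point. Consider the integer
\[
Q:=6^J\,P\Big(-\frac{2D+3}6\Big).
\]
By the definition of $P$ we have $|Q|\le6^J\,n!\,(D+1+m_0)^n$, so $Q$
has polynomially many digits.

Since $D\equiv1\pmod3$, we have $2D+3\equiv5\pmod6$. Hence every prime
$p\equiv5\pmod6$ with $p\ge6m_0+2D+3$ equals $6m+2D+3$ for an integer
$m\ge m_0$. For this $m$, the shape $\Lambda_{m,p}$ is a truncated
shifted staircase. Now $6^JP(X)$ is a polynomial in $6X$ with integer
coefficients, and $6m\equiv-(2D+3)\pmod p$. Therefore
\[
Q\equiv6^JP(m)\pmod p.
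\]
By Corollary~\ref{c.shifted} and Observation~\ref{o.crt}, $Q$ can be
computed from the numbers of standard tableaux of polynomially many
truncated shifted staircases of polynomial size.

Every term of $P$ other than the leading one contributes a multiple of
$6$ to $Q$. Also $-(2D+3)\equiv16\equiv1\pmod3$. By
Lemma~\ref{l.leading},
\[
Q\equiv(-1)^D\per(G)\pmod3.
\]
Together with Theorem~\ref{t.valiant}, this proves part 2. \qed

\begin{remark}\rm
The argument does not prove $\sP$-completeness for truncated shifted
staircases. We expect that it holds, and leave it as an open problem.
\end{remark}

\section{Proof of Theorem~\ref{t.solid}}

Let $p$ be an odd prime such that $(p-1)/2$ is at least $q+2|u_i|$ and
$q+2|v_i|$ for all $i$. Put
\[
x_i:=\frac{p-1}2+2u_i,\qquad y_i:=\frac{p-1}2+2v_i\qquad(1\le i\le q).
\]
Both sequences are strictly increasing, with $q\le x_i,y_i<p$. Hence
$\lambda_{q+1-i}:=x_i-i+1$ and $\mu_{q+1-i}:=y_i-i+1$ define partitions
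with $q$ parts each, all of size at least $q$.

Apply Proposition~\ref{p.book} with $r=q$. In the term of
$(\sigma,\tau)$ we have
\[
\alpha_i=p+2\,(u_{\sigma(i)}+v_{\tau(i)}-i).
\]
By~\eqref{e.sum}, $|\alpha|=qp$, and this is the number of cells of the
book. By~\eqref{e.h}, the term equals
\[
\sgn(\sigma\tau)\cdot\frac{(qp)!}{N_1\cdots N_q}\cdot
\prod_{i=1}^q\frac1{(x_{\sigma(i)}-i)!\,(y_{\tau(i)}-i)!}.
\]
The factorials in the last product are prime to $p$. By
Observation~\ref{o.carry}, the term vanishes modulo $p$ unless
$N_i=ip$ for every $i$. This says that every $\alpha_i$ equals $p$,
that is, that $(\sigma,\tau)$ is a numerical matching of $u$ and $v$.

For a numerical matching,
\[
h(\alpha)=\prod_{i=1}^q\binom{ip-1}{p-1}\equiv1
\qquad\text{and}\qquad
\prod_{i=1}^q\binom{p-1}{x_{\sigma(i)}-i}\equiv(-1)^{\sum_i(x_i-i)}
\pmod p.
\]
Let $\varepsilon$ be the common sign of the numerical matchings, given
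by Proposition~\ref{p.gadget}. Then
\[
f(\Bk(\lambda,\mu))\equiv
(-1)^{q(p-1)/2+q(q+1)/2}\;\varepsilon\,\per(G)\pmod p.
\]
The integer $\varepsilon\per(G)$ does not depend on $p$, and its
absolute value is at most $q!$. By Observation~\ref{o.crt} it can be
computed from the numbers of standard tableaux of polynomially many
books of polynomial size. Theorem~\ref{t.valiant} completes the proof.
\qed

\end{document}
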